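\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\def\QED{\hfill\mbox{\rule[0pt]{1.5ex}{1.5ex}}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\allowdisplaybreaks

\begin{document}
\title{The Rate-Distortion Function of\\ Information Theoretic Secure Aggregation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In secure aggregation, a server learns the sum of the inputs of $K$ users and nothing else. The standard capacity results take the inputs to be finite field symbols, while model updates in federated learning are real vectors whose sum is needed only approximately. We study this lossy problem for Gaussian inputs, with zero leakage and arbitrary correlated keys. Let $d$ be the mean squared error divided by the variance of the sum, and let $t>1$ solve $t-1-\ln t=\ln K$. For all sufficiently large $K$ we determine the minimum rate per user at every distortion. It is $\frac12\ln(K/d)$ nats per coordinate when $d\le 1/t$, and $(1-d)t/2$ when $d\ge 1/t$, for any input covariance and any number of colluding users. For every $K\ge8$ this formula is correct to within $1/(2\ln K-2)$ nats. Without security, independent inputs need only $\frac12\ln(1/d)$ nats. Thus no choice of quantizers, codes or keys removes the logarithmic overhead of secure aggregation. For the two-round model with at least $U$ surviving users and $T$ colluding users, we find the minimum second round rate, and, when $K-U$ is sufficiently large, the minimum first round rate. In contrast to the finite field case, the two minima cannot always be attained together.
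\end{abstract}

\section{Introduction}
A federated learning server combines the model updates of many users by adding them. Secure aggregation \cite{Bonawitz} lets it do so without seeing anything except the sum. Zhao and Sun \cite{ZS} gave an information theoretic formulation, with user dropouts and collusion, and found the optimal rates for inputs that are uniform over a finite field. In their model the first round message is exactly as long as the input. Later works have studied key size, key structure and key distribution for finite field inputs \cite{ZS2,Light,Yi,Zhu}.

Model updates, however, are real vectors. In practice each user quantizes its update, and the protocol runs over a modulus large enough to hold the sum. The modulus grows with the number of users $K$, so each coordinate costs on the order of $\log K$ additional bits \cite{Bonawitz}. The uniform finite field model cannot see this overhead, because there the sum has the same entropy as one input. Inputs with other distributions, and sums over the integers, are raised as further questions in \cite[Section 6]{ZS}. In this work we ask what the secure aggregation of real vectors costs when quantization, coding and keys are designed jointly.

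\subsection*{Secure Aggregation of Real Vectors}
Suppose that the inputs are independent standard Gaussian vectors. The sum has variance $K$ per coordinate, and the server wants it with mean squared error $dK$. Without security, each user describes its own input with error $d$, which takes $\frac12\ln(1/d)$ nats per coordinate. With security, the natural scheme keeps the resolution $d$ but masks the inputs modulo a range of variance about $K$. This takes $\frac12\ln(K/d)$ nats.

It is not clear that the extra $\frac12\ln K$ is needed. The server obtains only $\frac12\ln(1/d)$ nats of useful information, and a better protocol might round the sum before revealing it, or arrange for quantization errors to cancel. The difference matters most for coarse estimates. At $d=1/2$, the insecure rate is half a bit however large $K$ is. Our question is the following: {\em what is the minimum number of nats that each user must send per coordinate, as a function of $K$ and $d$?}

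\subsection*{Summary of Results}
Let $\rho_K(d)$ be the rate obtained by time sharing between the natural scheme and sending nothing. We show that
\begin{itemize}
\item the minimum rate equals $\rho_K(d)$ for every $d\in(0,1)$ once $K\ge K_0$, where $K_0$ is an absolute constant;
\item for every $K\ge 8$ and every $d$, the minimum rate is within $1/(2\ln K-2)$ nats of $\rho_K(d)$;
\item with user dropouts, the minimum second round rate is $\ln(1/d)/(2(U-T))$, and the minimum first round rate is $\rho_{K-U}(d)$ once $K-U\ge K_0$.
\end{itemize}
We have not computed $K_0$, and the value given by our proof is very large. For smaller $K$ we prove only the explicit bounds on the gap.

The schemes (Section \ref{sec:ach}) combine known parts: the nested lattice code of Krithivasan and Pradhan \cite{KP}, which is a Gaussian analogue of K\"orner--Marton coding \cite{KM}, additive masks \cite{Bonawitz}, and the ramp sharing used in \cite{ZS}. The contribution of this work is the converse (Sections \ref{sec:con} and \ref{sec:con2}).

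We close the introduction with the relation to earlier work. The closest converse for secure aggregation that we know is by Chen, \"Ozg\"ur, Cormode and Bharadwaj \cite{Chen}. They bound each message by the rate-distortion function of the sum, which here is $\frac12\ln(1/d)$ and does not grow with $K$. The cost of secure aggregation under differential privacy is found up to logarithmic factors in \cite{Chen2}, and secure aggregation with heterogeneous quantization is studied in \cite{Meel}. Our reduction leads to distributed compression of a linear function of Gaussian sources, for which Wagner \cite{Wagner} and Yang and Xiong \cite{YX} proved constant gap bounds with two encoders.

The converse borrows several ideas. Changing the input distribution of a secure protocol is from Data, Prabhakaran and Prabhakaran \cite{DPP}. Conditioning on a Gaussian variable that makes the sources independent is from multiterminal source coding \cite{WTV,Wagner}. Lemma \ref{lem:F} uses the score arguments of Stam \cite{Stam} and the I-MMSE relation \cite{GSV,PV}. The choice of a correlated genie that loses nothing against the optimal scheme is in the spirit of \cite{AV}. Finally, we combine our inequalities by a theorem of Wang and Wang \cite{WW} on random variables with a constant sum.

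\section{Problem Statement}\label{sec:model}
Logarithms are natural, $[K]=\{1,\dots,K\}$, and $\one$ is the all-ones vector. User $k\in[K]$, $K\ge2$, holds an input $W_k\in\mathbb{R}^L$. The vectors $(W_1(l),\dots,W_K(l))$, $l\in[L]$, are i.i.d.\ $\mathcal N(0,\Gamma_0)$, where $\Gamma_0$ is any positive definite matrix. The sum $S=\sum_kW_k$ has variance $\sigma^2=\one^\top\Gamma_0\one$ per coordinate. User $k$ holds a key $Z_k$ and the server holds $Z_0$. The keys have an arbitrary joint distribution and are independent of $W=(W_k)_{k\in[K]}$.

{\em One round.} User $k$ sends a message $X_k$, which is a measurable function of $(W_k,Z_k)$ with at most $e^{LR}$ values. The server computes $\hat S$ from $X=(X_k)_{k\in[K]}$ and $Z_0$. Given $d\in(0,1)$ and $0\le T\le K-2$, we require
\begin{align}
\mbox{[Accuracy]}\quad& \E\|\hat S-S\|^2\le Ld\sigma^2,\\
\mbox{[Security]}\quad& I\big(W;X,Z_0\,\big|\,S,(W_k,Z_k)_{k\in\cT}\big)=0\quad\mbox{for all }\cT\subset[K],\ |\cT|\le T. \label{sec1}
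\end{align}
A rate $R$ is achievable if for every $\epsilon>0$ there is a scheme, of some length $L$, with rate $R+\epsilon$ and distortion $d+\epsilon$ that satisfies (\ref{sec1}) exactly. The infimum of the achievable rates is $R_K^*(d)$.

{\em Two rounds.} Here we take $\Gamma_0=I$ and the dropout model of \cite{ZS}, with $1\le U\le K-1$. The first round messages $X_k$ have rate $R_1$, and those of a set $\cU_1$ arrive. Each $k\in\cU_1$ then learns $\cU_1$ and sends $Y_k^{\cU_1}$, a function of $(W_k,Z_k)$ of rate $R_2$. The messages of a set $\cU_2\subset\cU_1$ arrive, where $|\cU_2|\ge U$. The server computes $\hat S$ from the messages that arrived and $Z_0$. With $S_{\cU_1}=\sum_{k\in\cU_1}W_k$, we require for all such $\cU_1,\cU_2$ and all $|\cT|\le T$ that
\begin{align}
\mbox{[Accuracy]}\quad& \E\|\hat S-S_{\cU_1}\|^2\le Ld\,|\cU_1|,\\
\mbox{[Security]}\quad& I\big(W;X,(Y_k^{\cU_1})_{k\in\cU_1},Z_0\,\big|\,S_{\cU_1},(W_k,Z_k)_{k\in\cT}\big)=0. \label{sec2}
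\end{align}
Achievable pairs $(R_1,R_2)$ are defined in the same way, and they form the region $\mathcal R^*(d)$.

\section{Main Result: The Rate-Distortion Function}\label{sec:result}
For $K\ge1$, let $t_K\ge1$ solve $t_K-1=\ln(Kt_K)$, and define
\begin{equation}
\rho_K(d)=\begin{cases}\frac12\ln(K/d), & 0<d\le 1/t_K,\\[2pt] \frac12(1-d)\,t_K, & 1/t_K\le d\le1.\end{cases}
\end{equation}
The linear part is the tangent to $\frac12\ln(K/d)$ through the point $(1,0)$. So $\rho_K$ is convex and $\rho_K(d)\le\frac12\ln(K/d)$.

\begin{theorem}\label{thm:main}
There is an absolute constant $K_0$ such that for every $K\ge K_0$, every $T$, every $\Gamma_0$ and every $d\in(0,1)$,
\begin{equation}
R_K^*(d)=\rho_K(d).
\end{equation}
For every $K$ we have $\rho_K(d)-\gamma_K(d)\le R_K^*(d)\le\rho_K(d)$, where
\begin{equation}
\gamma_K(d)=\begin{cases} d\ln(K/d), & K<8,\\ \min\big\{d\ln(K/d),\ 1/(2\ln K-2)\big\}, & 8\le K<K_0,\\ 0,& K\ge K_0.\end{cases}
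\end{equation}
\end{theorem}

\begin{theorem}\label{thm:drop}
In the two-round problem, $\mathcal R^*(d)$ is empty when $U\le T$. When $U>T$, the infima over $\mathcal R^*(d)$ satisfy
\begin{align}
\rho_{K-U}(d)-\gamma_{K-U}(d)\ \le\ &\inf R_1\ \le\ \rho_{K-U}(d), \label{d1}\\
&\inf R_2\ =\ \frac{\ln(1/d)}{2(U-T)}, \label{d2}\\
\rho_K(d)-\gamma_K(d)\ \le\ &\inf\,(R_1+R_2)\ \le\ \Big(1+\frac{3}{U-T}\Big)\rho_K(d). \label{d3}
\end{align}
\end{theorem}

We make the following observations.
\begin{itemize}
\item For independent inputs of equal variance, the insecure optimum is $\frac12\ln(1/d)$. Hence, for $K\ge K_0$ and $d\le1/t_K$, security costs exactly $\frac12\ln K$ nats per user and coordinate. The converse uses only $T=0$, so protection against collusion adds nothing to the rate.
\item A coarse estimate does not avoid the overhead. For fixed $d$ and $K\to\infty$,
\[
R_K^*(d)=\tfrac12(1-d)(\ln K+\ln\ln K+1)+o(1).
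\]
In this regime it is optimal to ignore some coordinates and to aggregate the others at distortion $1/t_K$.
\item For $K=1000$ the gap is below $0.13$ bit. At $d=0.01$, $\rho_K$ is $8.30$ bits, against $3.32$ bits without security. At $d=1/2$ it is $3.69$ bits, against $0.5$ bit.
\item The finite field region of \cite{ZS} is a quadrant, but $\mathcal R^*(d)$ need not be. If $K\ge K_0$, $d\le1/t_K$ and $(K/(K-U))^{U-T}>1/d$, then $\inf R_1+\inf R_2<\inf(R_1+R_2)$.
\end{itemize}

\section{Proof of Theorems \ref{thm:main} and \ref{thm:drop}: Achievability}\label{sec:ach}
We use two facts from \cite[Theorems 2 and 3]{OE}. First, for any $P_1>\dots>P_m>0$ there are nested lattices $\Lambda^{(1)}\subset\dots\subset\Lambda^{(m)}$ in $\mathbb R^L$, each good for quantization and for coding, such that as $L\to\infty$ the second moment of $\Lambda^{(i)}$ tends to $P_i$ and $\frac1L\ln|\Lambda^{(j)}/\Lambda^{(i)}|\to\frac12\ln(P_i/P_j)$ for $i<j$.

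Second, let $V$ be the sum of an i.i.d.\ vector and finitely many independent vectors, each uniform on the Voronoi cell of one of these lattices. If $\lim\E\|V\|^2/L<P_i$, then with probability tending to one, $\|V\|^2\le LP_i$ and $V$ lies in the Voronoi cell of $\Lambda^{(i)}$.

We write $Q_\Lambda$ for the nearest point map of a lattice $\Lambda$.

\subsection{One Round}
Let $\nu=\sigma^2d/(1-d)$. Take $\Lambda\subset\Lambda_1$ with second moments $P$ and $N_1=\nu/K$, where $P$ is slightly larger than $\sigma^2+\nu=\nu/d$.

{\em Randomness Assignment:} The masks $M_1,\dots,M_K$ are uniform on the torus $\mathbb R^L/\Lambda$, subject to $\sum_kM_k=0$. The dithers $\Delta_k$ are independent and uniform on the Voronoi cell of $\Lambda_1$. User $k$ holds $(M_k,\Delta_k)$, and the server holds all the dithers.

{\em Message Generation:} User $k$ forms $\bar W_k=[W_k+M_k]\bmod\Lambda$ and sends $X_k=Q_{\Lambda_1}(\bar W_k+\Delta_k)\bmod\Lambda$. The rate tends to $\frac12\ln(P/N_1)$, which is arbitrarily close to $\frac12\ln(K/d)$.

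{\em Proof of Accuracy:} The errors $E_k=Q_{\Lambda_1}(\bar W_k+\Delta_k)-\bar W_k-\Delta_k$ are uniform on the Voronoi cell of $\Lambda_1$, and are independent of each other and of the inputs. The server computes
\[
V=\Big[\sum_k(X_k-\Delta_k)\Big]\bmod\Lambda=\Big[S+\sum_kE_k\Big]\bmod\Lambda .
\]
It outputs $(1-d)V$ if $\|V\|^2\le LP$, and $0$ otherwise. Outside an event of vanishing probability, the output is $(1-d)(S+\sum_kE_k)$, whose error per coordinate tends to $d^2\sigma^2+(1-d)^2\nu=d\sigma^2$. The exceptional event contributes $o(1)$, because the output is bounded and $\|S\|^2/L$ is uniformly integrable.

{\em Proof of Security:} Fix the inputs, the dithers and the masks in $\cT$. Then $(\bar W_k)_{k\notin\cT}$ is uniform subject to having sum $\sum_{k\notin\cT}W_k-\sum_{k\in\cT}M_k$. Its law depends on the inputs only through $S$ and $(W_k)_{k\in\cT}$, which gives (\ref{sec1}).

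{\em Time Sharing:} For $d>1/t_K$, run the scheme at distortion $1/t_K$ on a fraction $(1-d)/(1-1/t_K)$ of the coordinates, and estimate the others by zero. This achieves $\rho_K(d)$.

\subsection{Two Rounds}
Let $U>T$, and let $P$ be slightly larger than $K/(1-d)$. The first round is as above, except that the masks are now independent. For each $\cU_1$, take lattices $\Lambda\subset\Lambda'\subset\Lambda_0$ from the same chain, where $\Lambda_0$ has second moment $N_0$. Take also a fresh dither $\Delta_0$, known to the server. The dealer of the keys forms
\[
G^{\cU_1}=Q_{\Lambda_0}\Big(\Delta_0-\sum_{k\in\cU_1}M_k\Big)\bmod\Lambda'.
\]
It shares $G^{\cU_1}$ among $\cU_1$ by the ramp scheme of \cite[Section 4.3]{ZS}, with fresh randomness for each $\cU_1$. Any $U$ shares determine $G^{\cU_1}$, any $T$ shares are independent of it, and each share has $1/(U-T)$ of its rate. In the second round, each user sends its share.

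Let $u=|\cU_1|$. The server obtains $S_{\cU_1}+E_0+\sum_{k\in\cU_1}E_k$ modulo $\Lambda'$, where $E_0$ is the quantization error in $G^{\cU_1}$. As before, accuracy holds if the total noise has second moment at most $ud/(1-d)$ and $\Lambda'$ has second moment above $u/(1-d)$.

For security, fix the inputs, the dithers and the keys in $\cT$. The shares held by $\cT$ are independent of the masks, so the $\bar W_k$, $k\notin\cT$, are independent and uniform. Since $\sum_{\cU_1}M_k=\sum_{\cU_1}\bar W_k-S_{\cU_1}$ modulo $\Lambda$, the value $G^{\cU_1}$ is determined by the $\bar W_k$ and $S_{\cU_1}$. The law of the remaining shares is determined by $G^{\cU_1}$ and the shares held by $\cT$. This proves (\ref{sec2}).

It remains to choose the parameters.
\begin{itemize}
\item For (\ref{d1}), take $\Lambda'=\Lambda$, $N_1=Kd/((1-d)(K-U))$, and $N_0$ arbitrarily small. In the second round, each user also sends an arbitrarily fine dithered quantization of $\bar W_k$, which the server uses in place of $X_k$ for $k\in\cU_2$. The security proof is unchanged. Up to an arbitrarily small term, the noise is at most $(u-U)N_1\le ud/(1-d)$. The first round rate approaches $\frac12\ln((K-U)/d)$, and time sharing gives $\rho_{K-U}(d)$.
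\item For (\ref{d2}), take $N_1$ arbitrarily small, $N_0=ud/(1-d)$, and $\Lambda'$ with second moment slightly above $u/(1-d)$. Then $(U-T)R_2$ approaches $\frac12\ln(1/d)$.
\item For (\ref{d3}), let $\eta=1/(U-T+1)$. Take $\Lambda'=\Lambda$, $N_1=(1-\eta)d/(1-d)$ and $N_0=\eta Ud/(1-d)$. In the limit,
\[
R_1+R_2\le\frac12\ln\frac Kd+\frac{1+\ln(2K/d)}{2(U-T)}.
\]
For $d\le1/t_K$ we have $\ln(K/d)>1$, so this is at most $(1+3/(U-T))\rho_K(d)$. Time sharing covers larger $d$.
\end{itemize}

\section{Proof of Theorem \ref{thm:main}: Converse}\label{sec:con}
For random vectors in $\mathbb R^L$, write $\langle V,V'\rangle=\frac1L\E[V^\top V']$. For tuples of such vectors, $\langle\cdot,\cdot\rangle$ is the matrix of these inner products. A $K\times K$ matrix acts on a $K$-tuple by linear combinations. A tuple {\em has covariance $\Gamma$} if its $L$ coordinates are i.i.d.\ $\mathcal N(0,\Gamma)$. Inequalities between matrices are in the positive semidefinite order.

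The first lemma is the only place in this section where security is used.

\begin{lemma}\label{lem:switch}
Take a secure scheme with distortion $d$, and let $\nu=\sigma^2d/(1-d)$. Run it on inputs $A=(A_k)_{k\in[K]}$ that are independent of the keys and have any covariance $\Gamma\succ0$ with $\one^\top\Gamma\one=\sigma^2$. Then there is a function $\tilde S$ of $(X,Z_0)$ whose error $e=\tilde S-\sum_kA_k$ satisfies
\begin{equation}
\langle e,A_k\rangle=0\ \mbox{ for all }k,\qquad \langle e,e\rangle\le\nu. \label{H}
\end{equation}
\end{lemma}

{\it Proof:} Apply (\ref{sec1}) with $\cT=\emptyset$. For Lebesgue almost every input $w$, the law of $(X,Z_0)$ is a function of $\sum_kw_k$. The law of $A$ is absolutely continuous, and its sum $S$ has the original law. So $(S,X,Z_0)$ keeps its joint law, and $(X,Z_0)$ is independent of $A$ given $S$.

Let $D\le d\sigma^2$ be the error per coordinate of $\E[S|X,Z_0]$, and put $\tilde S=\sigma^2\E[S|X,Z_0]/(\sigma^2-D)$. Then $\langle e,S\rangle=0$ and $\langle e,e\rangle=\sigma^2D/(\sigma^2-D)\le\nu$. Each $A_k$ is a multiple of $S$ plus a zero mean vector independent of $(S,X,Z_0)$. Hence $\langle e,A_k\rangle=0$. \QED

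\medskip
We now give all the keys to the server. The converse of Theorem \ref{thm:main} follows from Lemma \ref{lem:switch}, the next proposition, and continuity in $d$.

\begin{proposition}\label{prop}
Let $K\ge1$ and $\sigma^2,\nu>0$. Suppose that the following exist for every $\Gamma\succ0$ with $\one^\top\Gamma\one=\sigma^2$:
\begin{itemize}
\item a tuple $A$ of covariance $\Gamma$, and a variable $Z$ independent of $A$;
\item messages $X_k$, where $X_k$ is a function of $(A_k,Z)$ with at most $e^{LR}$ values;
\item a function $\tilde S$ of $(X,Z)$ that satisfies (\ref{H}).
\end{itemize}
Then $R\ge\rho_K(d)-\gamma_K(d)$, where $d=\nu/(\sigma^2+\nu)$.
\end{proposition}

\subsection{Entropy and Fisher Information of the Messages}
Fix $s<\sigma^2$. Call a matrix $\Sigma\succ0$ {\em admissible} if $\one^\top\Sigma\one\le s$ and $\tr\Sigma\le2s$. Choose
\[
\Gamma=\frac{\sigma^2}{K^2}\one\one^\top+\Theta\Big(I-\frac1K\one\one^\top\Big)
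\]
with $\Theta$ so large that $\Sigma\prec\Gamma$ for every admissible $\Sigma$. This is possible because, for $z=\alpha\one+z'$ with $z'\perp\one$,
\[
z^\top\Gamma z=\alpha^2\sigma^2+\Theta|z'|^2,\qquad z^\top\Sigma z\le\big(|\alpha|\sqrt s+|z'|\sqrt{2s}\big)^2 .
\]
We prove Proposition \ref{prop} with $d=\nu/(s+\nu)$, and then let $s\uparrow\sigma^2$. From here to the end of the section, $d$ has this meaning.

For admissible $\Sigma$, write $A=\mu+\xi$. Here $\mu$, $\xi$ and $Z$ are independent, $\mu$ has covariance $\Gamma-\Sigma$, and $\xi$ has covariance $\Sigma$. Define
\[
\Phi(\Sigma)=\frac1LH(X|Z,\mu),\qquad \psi=\E[\Sigma^{-1}\xi\,|\,X,Z,\mu],\qquad F(\Sigma)=\langle\psi,\psi\rangle .
\]
Thus $F$ is the Fisher information matrix of the messages with respect to the center $\mu$. For $\cA\subset[K]$, let $\Phi^\cA$, $\psi^\cA$ and $F^\cA$ be the same quantities for the users in $\cA$ alone. They are functions of the principal submatrix $\Sigma_\cA$. For a single user we write $\Phi_k(a)$ and $f_k(a)$. We write $-k$ for $[K]\setminus\{k\}$, and set
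\[
B_k(\Sigma)=\Phi(\Sigma)-\Phi^{-k}(\Sigma_{-k}).
\]

\begin{lemma}\label{lem:F}
For admissible $\Sigma,\Sigma'$ and all $z\in\mathbb R^K$, the following hold.
\begin{itemize}
\item[(a)] If $\Sigma'\preceq\Sigma$, then $F(\Sigma)\preceq F(\Sigma')$.
\item[(b)] $z^\top F(\Sigma)z\ge z_\cA^\top F^\cA(\Sigma_\cA)z_\cA$.
\item[(c)] If $\Sigma=\diag(a_k)$, then $F(\Sigma)=\diag(f_k(a_k))$ and $\Phi(\Sigma)=\sum_k\Phi_k(a_k)$. The same holds for each $\cA$. Also $f_k(a)\le1/a$.
\item[(d)] $z^\top F(\Sigma)z\ge(\one^\top z)^2/(\one^\top\Sigma\one+\nu)$.
\item[(e)] $\nabla\Phi(\Sigma)=\frac12F(\Sigma)$, and $2\Phi_k(a)\ge\int_0^af_k$.
\item[(f)] $B_k(\Sigma)\le R$.
\end{itemize}
\end{lemma}

{\it Proof:} (a) Write $\xi=\zeta+\xi'$ with independent parts, where $\xi'$ has covariance $\Sigma'$, and let $\mu'=\mu+\zeta$. Given $\mu'$, the pair $(\mu,\zeta)$ is independent of $(\xi',Z)$. So the score for $\Sigma'$ is $\psi'=\E[\Sigma'^{-1}\xi'|X,Z,\mu,\zeta]$. Now $\E[\Sigma'^{-1}\xi'|\mu,\xi,Z]=\Sigma^{-1}\xi$, and $X$ is a function of $(\mu,\xi,Z)$. Hence $\E[\psi'|X,Z,\mu]=\psi$, and Jensen's inequality applies.

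(b) The tuple $\E[\Sigma^{-1}\xi|\xi_\cA,\mu,Z]$ equals $\Sigma_\cA^{-1}\xi_\cA$ on $\cA$ and zero elsewhere. Given $\mu_\cA$, the rest of $\mu$ is independent of $(\xi_\cA,Z)$. So $\E[\psi|X_\cA,Z,\mu]=(\psi^\cA,0)$, and Jensen's inequality applies again.

(c) Given $(Z,\mu)$, the pairs $(\xi_k,X_k)$ are independent, and the law of the $k$-th pair depends only on $(Z,\mu_k)$. So the entropies add, and the $\psi_k$ are conditionally independent with mean zero. The last claim is Jensen's inequality.

(d) The error $e$ is a function of $(A,Z)$, and $\E[\xi|A,Z]=\Sigma\Gamma^{-1}A$. So (\ref{H}) gives $\langle e,\xi\rangle=0$. The vector $V=\tilde S-\one^\top\mu=\one^\top\xi+e$ is a function of $(X,Z,\mu)$. Therefore
\[
\langle V,z^\top\psi\rangle=\langle V,z^\top\Sigma^{-1}\xi\rangle=\one^\top z,\qquad\langle V,V\rangle\le\one^\top\Sigma\one+\nu,
\]
and the Cauchy--Schwarz inequality gives the claim.

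(e) We have $L\Phi(\Sigma)=H(X|Z)-I(A;\mu)+I(A;\mu|X,Z)$. Observing $\mu$ is equivalent to observing $A$ in independent Gaussian noise with precision matrix $\Omega=\Sigma^{-1}-\Gamma^{-1}$. By the I-MMSE relation \cite{GSV,PV}, the gradient in $\Omega$ of each mutual information is $L/2$ times the corresponding error matrix. The two error matrices are $\Sigma$ and $\Sigma-\Sigma F\Sigma$. Hence $\nabla_\Omega\Phi=-\frac12\Sigma F\Sigma$, and $\nabla_\Sigma\Phi=\frac12F$ by the chain rule. The second claim follows from the single user case and $\Phi_k\ge0$.

(f) As in (b), $H(X_{-k}|Z,\mu)=H(X_{-k}|Z,\mu_{-k})$. So $LB_k(\Sigma)=H(X_k|X_{-k},Z,\mu)\le LR$. \QED

\subsection{A First Bound: $R\ge\rho_K(d)-d\ln(K/d)$}\label{sec:first}
This short argument already shows where $\ln K$ comes from. By (c) and (d), $f_k>0$. Let $\nu_k(a)=1/f_k(a)-a\ge0$. Taking $z_k=1/f_k(a_k)$ in (d) gives
\begin{equation}
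\sum_k\nu_k(a_k)\le\nu\qquad\mbox{whenever }\sum_ka_k\le s. \label{budget}
\end{equation}
For $a<s$, give variance $a$ to any $\min\{K,\lceil s/a\rceil-1\}$ users, and a negligible variance to the others. Average (\ref{budget}) over the choice of users. Since $\lceil s/a\rceil-1\ge s/(2a)$, we get $\frac1K\sum_k\nu_k(a)\le\nu/K+2\nu a/s$. By (c), (e), (f) and convexity,
\[
2R\ \ge\ \frac1K\sum_k\int_0^sf_k(a)\,da\ \ge\ \int_0^s\frac{da}{(1+2\nu/s)a+\nu/K}\ \ge\ \frac{1-d}{1+d}\ln\frac Kd .
\]
Thus $R\ge\frac12\ln(K/d)-d\ln(K/d)\ge\rho_K(d)-d\ln(K/d)$.

\begin{remark}
The quantity $\nu_k(a)$ is the effective noise of User $k$ when its input has variance $a$. A secure scheme works for every division of the variance of the sum among the users. When the division is even, the users share the noise budget, so each must quantize finely. When one user has all the variance, that user must cover the whole range. The same encoder serves both cases, and it pays for every scale between them.
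\end{remark}

\subsection{Constant Sum Couplings: $R\ge\rho_K(d)-1/(2\ln K-2)$}\label{sec:mix}
Let $n=K-1$. Fix $r>1$, and put $N=1/(Kr)$ and $s_0=1-1/r$. Assume that $s\ge s_0$, and define
\[
J=\frac1{s_0+\nu},\qquad g_k(c)=c^2f_k(c-N),\qquad g=\frac1K\sum_kg_k .
\]
Let $B^*$ be the supremum of $B_k(\Sigma)$ over all $k$ and all $\Sigma\succ0$ with $\one^\top\Sigma\one\le s_0$ and $\tr\Sigma\le2s_0$. The next lemma turns one linear bound on $B^*$ into a bound for every distortion.

\begin{lemma}\label{lem:scale}
Suppose that $2B^*\ge qJ$ holds, with a fixed number $q$, whenever $s\ge s_0$. Then
\[
2R\ge q\,\frac{1-d}{1-1/r}\quad\mbox{for }d\ge\frac1r,\qquad\qquad 2R\ge q+\ln\frac1{rd}\quad\mbox{for }d\le\frac1r .
\]
\end{lemma}

{\it Proof:} Rescaling the source multiplies $s$ and $\nu$ by a common factor, and leaves $R$ and $d$ unchanged. If $d\ge1/r$, rescale so that $s=s_0$. Then $J=(1-d)/s_0$, and (f) gives the claim.

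If $d\le1/r$, rescale so that $\nu=1/r$. Then $s\ge s_0$ and $J=1$. Take any $k$ and $\Sigma$ in the definition of $B^*$, and increase $\Sigma_{kk}$ by $s-s_0$. The matrix stays admissible, and $\Sigma_{-k}$ does not change. By (e) and (d), $2B_k$ increases by at least $\int_{s_0}^sda/(a+\nu)=\ln(1/(rd))$. Now apply (f). \QED

\medskip
We use the following theorem of Wang and Wang \cite{WW}. {\em If a probability law has a nonincreasing density on $[l,l+\ell]$, and its mean is at least $l+\ell/K$, then there are $K$ random variables, each with this law, whose sum is almost surely constant.}

\begin{lemma}\label{lem:mix}
Let $m$ be a finite positive measure with a nonincreasing density on $[N,1-nN]$, such that $\int c\,dm=\frac1K\int dm$. Then $\int g\,dm\ge J\int c\,dm$.
\end{lemma}

{\it Proof:} After normalization, $m$ has mean $1/K=N+(1-KN)/K$. So there are random variables $c_1,\dots,c_K$ with this law and with sum $1$. Almost surely $\Sigma=\diag(c_k-N)$ is admissible, with $\one^\top\Sigma\one=s_0$. By (c) and (d) with $z=(c_k)_k$, we have $\sum_kg_k(c_k)\ge J$. Taking expectations gives $K\int g\,dm\ge J\int dm$. \QED

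\medskip
Now let $K\ge8$ and $m=dc/c^2$ on $[N,1-nN]$. Then
\[
\int c\,dm=\ln(Kr-n),\qquad\frac1K\int dm=r-\frac r{Kr-n}.
\]
The first quantity is the larger one at $r=\ln K$, because there $Kr-n>K$. The second is the larger one for large $r$. Choose $r>\ln K$ at which they are equal. By (c), (e) and Lemma \ref{lem:mix},
\[
2B^*\ge\frac1K\sum_k\int_0^{s_0}f_k=\int g\,dm\ge J\ln(Kr-n).
\]
So Lemma \ref{lem:scale} applies with $q=\ln(Kr-n)$.

If $q$ were $\ln(Kr)$, the resulting bound on $R$ would be $\frac12\ln(K/d)$ for $d\le1/r$, followed by the chord to $(1,0)$. That function is at least $\rho_K$, since $\rho_K$ is convex. Therefore
\[
\rho_K(d)-R\le\frac12\ln\frac{Kr}{Kr-n}\le\frac1{2(r-1)}\le\frac1{2\ln K-2}.
\]

\subsection{Correlated Inputs: $R\ge\rho_K(d)$ for $K\ge K_0$}\label{sec:exact}
Keep the notation of Section \ref{sec:mix}, now with $r=t=t_K$. Then $\ln(1/N)=t-1$. By Lemma \ref{lem:scale}, it suffices to prove that
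\begin{equation}
2B^*\ge(t-1)J. \label{goal}
\end{equation}
So far the coupling has used only diagonal matrices. To close the gap, we move along a path of non-diagonal ones.

Fix $\beta>0$ and $x>2$, and let $\theta=n\beta$. For $h\in[0,1]$, define
\[
a(h)=1-\theta-(x-2)\theta(1-h),\qquad b(h)=\beta\Big(1-\frac{1-h}x\Big),\qquad\kappa(h)=\frac h{1-\theta h^2}.
\]

\begin{lemma}\label{lem:path}
Suppose that $a(0)>N$, $b(0)>N$ and $2\theta\le s_0$. Then
\begin{equation}
2B^*\ge\lambda J+\int g\,dm_\beta,\qquad\mbox{where }\ \lambda=\frac{1}{1-\theta}\Big(\frac1{x-1}+\theta\Big), \label{path}
\end{equation}
and $m_\beta$ is the signed measure
\begin{equation}
m_\beta=\mathbb 1_{[N,1-\theta]}\frac{dc}{c^2}+\frac{nx}{1-\theta}\,\delta_\beta-\frac1{x-1}\int_0^1\big(\delta_{a(h)}+nx^2\delta_{b(h)}\big)\kappa'(h)\,dh . \label{mbeta}
\end{equation}
Moreover,
\begin{equation}
\int c\,dm_\beta=\frac1K\int dm_\beta=t-1-\lambda. \label{moments}
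\end{equation}
\end{lemma}

{\it Proof:} Fix $k$, and let $j$ range over the other users. Let $C(h)$ be the symmetric matrix with
\[
C_{kk}=1+\theta-2\theta h,\qquad C_{kj}=-\beta(1-h),\qquad C_{-k}=\beta I,
\]
and let $\Sigma(h)=C(h)-NI$. Let $C'(h)$ be the diagonal matrix with $a(h)$ in position $k$ and $b(h)$ elsewhere. With $\mathbf e_i$ the unit vectors,
\begin{equation}
C(h)-C'(h)=\frac{\beta(1-h)}x\sum_{j\ne k}(x\mathbf e_k-\mathbf e_j)(x\mathbf e_k-\mathbf e_j)^\top\succeq0. \label{dom}
\end{equation}
Hence $\Sigma(h)\succeq C'(h)-NI\succ0$. Also $\one^\top\Sigma(h)\one=s_0$ and $\tr\Sigma(h)=s_0+2\theta(1-h)\le2s_0$. So $\Sigma(h)$ is among the matrices in the definition of $B^*$.

Define three vectors by their $k$-th and $j$-th entries:
\begin{align*}
y_k&=1-\theta h, & v_k&=-\theta(1-h), & z_k&=a(h),\\
y_j&=\beta h, & v_j&=\beta, & z_j&=x\,b(h).
\end{align*}
Then $z=y+(x-1)v$ and $\one^\top y=1$. Write $F=F(\Sigma(h))$. Lemma \ref{lem:F} gives
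\begin{align}
y^\top Fy&\ge J &&\mbox{by (d)}, \label{q1}\\
v^\top Fv&\ge\sum_{j\ne k}g_j(\beta) &&\mbox{by (b) and (c)}, \label{q2}\\
z^\top Fz&\le g_k(a(h))+x^2\sum_{j\ne k}g_j(b(h)) &&\mbox{by (a), (c) and (\ref{dom})}. \label{q3}
\end{align}

Let $\omega=1-\theta h^2$, so that $\kappa'=(1+\theta h^2)/\omega^2$. We have
\begin{align}
-\frac{d\Sigma}{dh}&=\frac{2\theta h}{\omega^2}\,yy^\top+\frac{2h}{\omega^2}\,vv^\top-\kappa'\,(yv^\top+vy^\top) \label{id1}\\
&=\Big(\frac{\kappa'}{x-1}+\frac{2\theta h}{\omega^2}\Big)yy^\top+\Big((x-1)\kappa'+\frac{2h}{\omega^2}\Big)vv^\top-\frac{\kappa'}{x-1}\,zz^\top. \label{id2}
\end{align}
To check (\ref{id1}), expand the right side. It equals $2\theta$ in position $(k,k)$, $-\beta$ in positions $(k,j)$, and $0$ on the block $-k$. Substituting $z=y+(x-1)v$ gives (\ref{id2}). The signs in (\ref{id2}) match the directions of (\ref{q1})--(\ref{q3}).

The block $\Sigma_{-k}$ is constant along the path, and $\Sigma(1)$ is diagonal with $k$-th entry $1-\theta-N$. So (c) and (e) give
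\[
2B_k(\Sigma(0))=2\Phi_k(1-\theta-N)-\int_0^1\tr\Big(F\,\frac{d\Sigma}{dh}\Big)dh,\qquad 2\Phi_k(1-\theta-N)\ge\int_N^{1-\theta}g_k(c)\frac{dc}{c^2}.
\]
Insert (\ref{id2}) and (\ref{q1})--(\ref{q3}), and use
\[
\int_0^1\kappa'\,dh=\int_0^1\frac{2h}{\omega^2}\,dh=\frac1{1-\theta}.
\]
Averaging over $k$ proves (\ref{path}).

It remains to prove (\ref{moments}). The total mass is
\[
\int dm_\beta=\frac1N+\frac1{1-\theta}\Big(nx-1-\frac{1+nx^2}{x-1}\Big)=Kt-\frac{Kx}{(x-1)(1-\theta)}=K(t-1-\lambda).
\]
For the first moment, note that
\[
a(h)+nx^2b(h)=1-\theta+x^2\theta-2(x-1)\theta(1-h),\qquad 2\theta\int_0^1(1-h)\kappa'\,dh=-\ln(1-\theta).
\]
Therefore
\[
\int c\,dm_\beta=\ln\frac{1-\theta}N+\frac{x\theta}{1-\theta}-\frac{1-\theta+x^2\theta}{(x-1)(1-\theta)}-\ln(1-\theta)=\ln\frac1N-\lambda=t-1-\lambda .
\]
\QED

\begin{remark}
Suppose that each message behaves like the input plus Gaussian noise of variance $N$, on some fraction of the coordinates. Then $F$ is proportional to $C(h)^{-1}$, and (\ref{q1})--(\ref{q3}) are equalities for every value of the fraction. This is why the bound is tight under time sharing. At $h=0$, the noisy inputs of the other users are uncorrelated with the noisy sum. User $k$ must then cover their quantization noise as well as the range of the sum. This is the term that Section \ref{sec:mix} misses.
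\end{remark}

The measure $m_\beta$ has the mean required by Lemma \ref{lem:mix}, but it is not positive. We repair this by averaging over $\beta$. Fix a smooth probability density $\pi$ on $\mathbb R$, supported in $[2,3]$. Put
\[
x=t^{2/3},\qquad\beta=N\tau\ \mbox{ with }\ \tau\sim\pi,\qquad\bar m=\E\,m_\beta .
\]
Then $1/t\le\theta\le3/t$. Since $t\to\infty$ as $K\to\infty$, the hypotheses of Lemma \ref{lem:path} hold for large $K$. Below, the constants in $O(\cdot)$ depend only on $\pi$.

\begin{lemma}\label{lem:smooth}
For all sufficiently large $K$, the measure $\bar m$ is supported in $[N,1-nN]$ and has a nonnegative, nonincreasing density there.
\end{lemma}

{\it Proof:} First consider, for fixed $\beta$, the term $dc/c^2$ and the $\delta_{a(h)}$ term of (\ref{mbeta}). The second of these subtracts the density
\[
\frac{\kappa'(h)}{(x-1)(x-2)\theta}=O(t^{-1/3})
\]
at the point $c=a(h)$. These points fill $[1-(x-1)\theta,\,1-\theta]$, which lies in $[1/2,\,1-nN]$ for large $K$. Both $a(h)$ and $\kappa'(h)$ increase with $h$, and $1/c^2\ge1$. So the two terms together have a nonnegative, nonincreasing density, which equals $1/c^2$ on $[N,1/2)$. The same is true after averaging over $\beta$.

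The remaining terms of (\ref{mbeta}) are
\[
n\int_0^1\Big(x\,\delta_\beta-\frac{x^2}{x-1}\,\delta_{\ell\beta}\Big)\kappa'(h)\,dh,\qquad\ell=1-\frac{1-h}x .
\]
Let $\varphi_h(\tau)=\pi(\tau)\kappa'(h)$, where $\kappa'$ depends on $\tau$ through $\theta=nN\tau$. This function and its first two derivatives in $\tau$ are $O(1)$, uniformly in $h$. After averaging, the remaining terms have the density
\[
p(N\tau)=\frac nN\int_0^1\Big(x\,\varphi_h(\tau)-\frac{x^2}{(x-1)\ell}\,\varphi_h(\tau/\ell)\Big)dh .
\]
Now $x^2/((x-1)\ell)=x+O(1)$ and $1/\ell=1+O(1/x)$. So the integrand and its derivative in $\tau$ are $O(1)$. They vanish outside $[1,3]$. Thus $p$ is smooth and supported in $[N,3N]\subset[N,1/2)$, with $p=O(n/N)$ and $p'=O(n/N^2)$.

On $[N,3N]$, the density $1/c^2$ is at least $1/(9N^2)$, and its derivative is at most $-2/(27N^3)$. Since $nN\le1/t\to0$, the sum $1/c^2+p$ is positive and decreasing there for large $K$. \QED

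\medskip
We can now finish. Average (\ref{path}) over $\beta$, and let $\bar\lambda=\E\lambda$. The exchange of integrals is justified, because $g$ is bounded away from $c=N$ by (c), and $g/c^2$ is integrable by (e). By (\ref{moments}) and Lemma \ref{lem:smooth}, $\bar m$ satisfies the hypotheses of Lemma \ref{lem:mix}. Hence
\[
2B^*\ge\bar\lambda J+\int g\,d\bar m\ge\bar\lambda J+(t-1-\bar\lambda)J=(t-1)J .
\]
This is (\ref{goal}). Lemma \ref{lem:scale} with $r=t$ and $q=t-1=\ln(Kt)$ gives $R\ge\rho_K(d)$ for every $d$. Together with Sections \ref{sec:first} and \ref{sec:mix}, this proves Proposition \ref{prop} and Theorem \ref{thm:main}.

\section{Proof of Theorem \ref{thm:drop}: Converse}\label{sec:con2}
Throughout this section the server decodes with $\cU_1=[K]$, so $\sigma^2=K$ and $\nu=Kd/(1-d)$. By (\ref{sec2}) with $\cT=\emptyset$, the proof of Lemma \ref{lem:switch} applies to the server's view for any $\cU_2$.

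\subsection{Total Rate and First Round Rate}
Take $\cU_2=[K]$, and treat $(X_k,Y_k^{[K]})$ as one message of rate $R_1+R_2$. Proposition \ref{prop} gives the lower bound in (\ref{d3}).

Next take $\cU_2=[U]$. Give the users in $\cU_2$ independent inputs of small variance $\eta$. Independently, give the other $K-U$ users any positive definite covariance whose sum has variance $K-U\eta$. Lemma \ref{lem:switch} provides an estimate of the total sum whose error satisfies (\ref{H}).

Let $Z$ consist of all the keys and the inputs of $\cU_2$. Then all messages of $\cU_2$ are functions of $Z$, and their inputs can be subtracted from the estimate. So Proposition \ref{prop} applies to the other $K-U$ users, with rate $R_1$, sum variance $K-U\eta$ and the same $\nu$. Letting $\eta\to0$ gives the lower bound in (\ref{d1}).

\subsection{Second Round Rate and Feasibility}
This part adapts the choice of sets in \cite[Section 5]{ZS}. Let $\cU_2=[U]$ and $\cT=[\min\{T,U\}]$. Consider the law of $(X,Z_0,(Z_k)_{k\in\cT})$ as a function of the input $w$. All invariances below hold for almost every $w$.

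By (\ref{sec2}) with $\cU_1=[K]$, this law is invariant under shifts of $w$ that vanish on $\cT$ and have sum zero. By (\ref{sec2}) with $\cU_1=[K-1]$, it is invariant under shifts of $w_K$ alone. Together these generate all shifts that vanish on $\cT$.

Let $O=(X,Z_0,(Y_k^{[K]})_{k\in\cT})$. Since $Y_k^{[K]}$ is a function of $(W_k,Z_k)$, the law of $O$ is also invariant under all shifts that vanish on $\cT$. By (\ref{sec2}) with no colluding users, it is invariant under all shifts with sum zero. These two families generate all shifts, so $O$ is independent of $W$.

Accuracy and the Gaussian rate-distortion function now give
\[
\frac L2\ln\frac1d\le I\big(S;O,(Y_k^{[K]})_{k\in\cU_2\setminus\cT}\big)=I\big(S;(Y_k^{[K]})_{k\in\cU_2\setminus\cT}\,\big|\,O\big)\le|\cU_2\setminus\cT|\,LR_2 .
\]
When $U\le T$ the right side is zero, which is impossible for $d<1$. When $U>T$ this is the lower bound in (\ref{d2}).

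\section{Discussion}
\subsection*{Few Users}
We do not know whether $R_K^*=\rho_K$ for every $K$. Lemmas \ref{lem:F}--\ref{lem:path} have no largeness assumption, and only the smoothing in Lemma \ref{lem:smooth} needs large $K$. A better choice of paths may lower $K_0$ considerably. For $K=2$, a law admits a constant sum coupling only if it is symmetric, so that case needs a different argument.

\subsection*{Non-Gaussian Inputs}
The one-round scheme uses only that the coordinates of $S$ are i.i.d.\ with second moment $\sigma^2$. So $\rho_K(d)$ is achievable for every input distribution with this property, and for $K\ge K_0$ Gaussian inputs are a worst case. In the other direction, the converse needs only that the inputs have an everywhere positive density and that their sum is i.i.d.\ Gaussian.

\subsection*{Leakage and Clipping}
Lemma \ref{lem:switch} runs the scheme on inputs that are atypical for $\Gamma_0$. This is allowed by zero leakage, and it agrees with the cryptographic requirement that security hold for all inputs. The proof does not cover leakage $o(L)$ under a single input distribution, or security required only on a bounded set of inputs. Whether these relaxations lower the rate is open.

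\subsection*{The Two-Round Tradeoff}
Theorem \ref{thm:drop} does not give the whole boundary of $\mathcal R^*(d)$. A second round message can refine the sender's own input as well as remove masks, and we do not know the best way to divide the rate between these two uses.

\section{Conclusion}
We determined the rate-distortion function of secure aggregation for Gaussian inputs at every distortion when the number of users is sufficiently large, and bounded it within an explicit gap otherwise. Masked lattice quantization with time sharing is optimal for many users. Under zero leakage, the $\log K$ overhead of secure aggregation follows from the security requirement itself.

\end{document}
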